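\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dive}{div}

\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[defi]{Remark}

\begin{document}

\title[Weak stability of global Navier-Stokes solutions]
{A short proof of the weak stability of global solutions
to the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Bahouri and I.~Gallagher showed that global regularity for the three
dimensional Navier-Stokes equations survives perturbations of the data
which are bounded in a critical anisotropic Besov space, tend weakly to
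zero and oscillate anisotropically. We prove this theorem without any
profile decomposition. The perturbation is evolved by the two dimensional
flow on each horizontal plane, and the resulting approximation is
controlled by one linear integral inequality. The argument also removes
the vanishing assumption on the profiles made in the original statement,
and it covers the endpoint summability index~$q=1$.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

\subsection{Setting of the problem}
Consider the incompressible Navier-Stokes system in~$\R^+\times\R^3$,
$$
{\rm(NS)}\qquad
\partial_tu-\Delta u+\PP\dive(u\otimes u)=0\,,\qquad \dive u=0\,,\qquad
u_{|t=0}=u_0\,,
$$
where~$\PP$ is the Leray projector
and~$\dive(f\otimes g):=\sum_i\partial_i(f^ig)$. It will be understood in
its integral form
$$
u=e^{t\Delta}u_0+B(u,u)\,,\qquad
B(f,g)(t):=-\int_0^te^{(t-s)\Delta}\PP\dive(f\otimes g)(s)\,ds\,.
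$$
The data generating a global smooth solution form an open set for the
strong topology of the usual critical spaces (see~\cite{adt,gip}). For the
weak topology the symmetries of~(NS) stand in the way. The
fields~$2^n\phi(2^n\cdot)$ tend weakly to zero, so unrestricted weak
openness would give a global solution for every smooth datum~$\phi$.
Bahouri and Gallagher discovered in~\cite{bg} that weak openness does hold
along sequences whose horizontal and vertical frequencies drift apart.
Our purpose is to give a simple proof of their theorem.

Let us describe its framework. We write~$f_{jk}:=\Delta_k^h\Delta_j^vf$
for the Littlewood-Paley block of~$f$ with horizontal frequencies of
size~$2^k$ and vertical frequencies of size~$2^j$ (see
Appendix~\ref{applp}).

\begin{defi}
For~$0<q\leq1$, the space~$\cB^1_q$ consists of the
functions~$f=\sum_{j,k\in\Z}f_{jk}$ such that
$$
\|f\|_{\cB^1_q}:=
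\big\|2^{j+k}\|f_{jk}\|_{L^1(\R^3)}\big\|_{\ell^q(\Z^2)}<\infty\,.
$$
The largest of these spaces,~$\cB^1_1$, is denoted by~$\cB$. A time
dependent field~$u$ belongs to~$\cS_{1,1}(T_*)$ if, for all~$T<T_*$,
$$
\|u\|_{\cS_T}:=\sum_{j,k}2^{j+k}\Big(\|u_{jk}\|_{L^\infty(0,T;L^1)}
+(4^j+4^k)\|u_{jk}\|_{L^1(0,T;L^1)}\Big)<\infty\,.
$$
\end{defi}

\noindent
By Bernstein's inequalities the series~$\sum f_{jk}$ converges normally
in~$L^2(\R^2;C_0(\R))$, so~$\cB$ embeds in that space. Here~$C_0$ stands
for continuous functions vanishing at infinity.

\begin{defi}\label{defao}
A bounded sequence~$(f_n)$ of~$\cB$ is {\bf anisotropically oscillating}
if there is~$p\in[2,\infty]$ such that, for all sequences of
integers~$(j_n)$,~$(k_n)$, and along any subsequence,
\begin{equation}\label{aobg}
\liminf_{n\to\infty}\,2^{k_n(-1+\frac2p)+\frac{j_n}p}
\|(f_n)_{j_nk_n}\|_{L^p}>0
\quad\Longrightarrow\quad|j_n-k_n|\to\infty\,.
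\end{equation}
\end{defi}

\noindent
Since~$2^{-k}\|f_{jk}\|_{L^\infty}\lesssim
2^{k(-1+\frac2p)+\frac jp}\|f_{jk}\|_{L^p}$, such a sequence satisfies
\begin{equation}\label{ao}
\forall N\geq1\,,\quad\lim_{n\to\infty}\mu_N(f_n)=0\,,
\quad\mbox{where}\quad
\mu_N(f):=\sup_{|j-k|\leq N}2^{-k}\|f_{jk}\|_{L^\infty}\,.
\end{equation}
This is the only form in which the assumption will be used.

\begin{rmk}
The words ``along any subsequence'' are implicit in~\cite{bg}, where the
proof proceeds by extraction. Without them the sequence equal alternately
to~$0$ and to~$2^n\phi(2^n\cdot)$ would be admissible, and a conclusion
for all large~$n$ would amount to global regularity for every~$\phi$.
If~\eqref{aobg} is only required of the full sequence,
then~$\liminf_n\mu_N(f_n)=0$ for each~$N$. In that case~\eqref{ao} holds
along a subsequence, to which the theorem below applies.
\end{rmk}

\subsection{Main result}

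\begin{thm}\label{main}
Let~$(u_{0,n})$ be a sequence of divergence free vector fields, bounded
in~$\cB^1_q$ for some~$q\in(0,1]$, with limit~$u_0\in\cB^1_q$ in the sense
of distributions. Suppose that~{\rm(NS)} has a
solution~$u\in\cS_{1,1}(\infty)$ with datum~$u_0$, and
that~$(u_{0,n}-u_0)$ is anisotropically oscillating. Then for all
sufficiently large~$n$, the system~{\rm(NS)} with datum~$u_{0,n}$ has a
unique global solution in~$\cS_{1,1}(\infty)$.
\end{thm}

\begin{rmk}
This contains Theorem~2 of~\cite{bg}, which has two more hypotheses:
$q<1$, and the vanishing of certain profiles of the sequence on horizontal
planes (Assumption~2 there). As~$\cB^1_q\subset\cB$, we take~$q=1$ from
now on.
\end{rmk}

\begin{rmk}
The proof in~\cite{bg} constructs a wavelet profile decomposition,
propagates each profile by means of the results of~\cite{cg,cgz} on slowly
varying data, and then examines the interactions between profiles. The
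related theorem of Bahouri, Chemin and Gallagher~\cite{bcg} on rescaled
weak convergence also rests on profiles. Global existence for data with a
small vertical derivative was obtained without profiles by Liu and
Zhang~\cite{lz} and by Liu, Paicu and Zhang~\cite{lpz}. Those results
involve no large limit~$u_0$, and their smallness thresholds depend on
further norms, or on the distribution of the vertical frequencies, which a
bound in~$\cB$ does not control. None of these theorems is used here.
\end{rmk}

\subsection{Notation}
We write~$x=(x_h,x_3)$ and~$v=(v^h,v^3)$, and the
operators~$\nabla_h$,~$\dive_h$,~$\Delta_h$ act on~$x_h\in\R^2$. We
set~$Q_T:=(0,T)\times\R^2$ and~$Q:=Q_\infty$, and~$\|\cdot\|_r$ is the
norm of~$L^r(Q)$. The restriction of a function~$f$ to~$\{x_3=z\}$ is
denoted by~$f[z]$. If~$X$ is a space of functions of~$x_3$, then~$|f|_X$
is the norm of~$f$ in that variable alone, so it is a function of the
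other variables. We put~$L^r_hX:=L^r(\R^2;X)$ and
$$
f^*:=|f|_{L^\infty}\,,\qquad\|f\|_{Y_T}:=\|f^*\|_{L^4(Q_T)}\,,
\qquad Y:=Y_\infty\,.
$$
The symbol~$\lesssim$ hides constants depending at most on Lebesgue
exponents. In all that follows,
$$
f_n:=u_{0,n}-u_0\qquad\mbox{and}\qquad M:=\sup_n\|f_n\|_{\cB}\,.
$$

\subsection{Scheme of the proof and plan of the paper}
In Section~\ref{secdata} a frequency cutoff replaces~$f_n$ by one slowly
varying field~$a_n$. In Section~\ref{secevol} we solve the two dimensional
equations on each horizontal plane with datum~$a_n[z]$, which produces a
field~$V_n$. The key observation is that a bound in~$\cB$ controls the
{\bf length} of the curve~$z\mapsto a_n[z]$ in~$L^2(\R^2)$. The two
dimensional flow is Lipschitz from bounded sets of~$L^2(\R^2)$
to~$L^4(Q)$, so the curve~$z\mapsto V_n[z]$ has bounded length too. This
bounds~$V_n$ in~$Y$, however many scales and cores are present in~$f_n$,
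and there is no need to separate them. In Section~\ref{secglobal} we check
that~$u+V_n$ solves~(NS) up to an error tending to zero in~$Y$, and we
conclude. Appendix~\ref{appcauchy} contains the local theory in~$\cB$,
with a continuation criterion in~$Y$, and Appendix~\ref{applp} the
Littlewood-Paley estimates.

Several ideas are borrowed. Approximation by two dimensional flows
depending on a parameter comes from Chemin and Gallagher~\cite{cg}, and
the reduction of their interaction with~$u$ to the plane~$\{x_3=0\}$ from
Chemin, Gallagher and Zhang~\cite{cgz}. The horizontal Helmholtz
projection of the data is used in~\cite{bg,lz}, and~\eqref{slow} below is
a heat flow version of the smallness of the vertical derivative
in~$L^2(\R;\dot H^{-1/2}(\R^2))$ required in~\cite{lz}. Estimating~$B$ in
space-time Lebesgue norms through its kernel goes back to Fabes, Jones and
Rivi\`ere~\cite{fjr}; see~\cite{phan} for mixed norms. The large time
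bound on~$u$ follows Gallagher, Iftimie and Planchon~\cite{gip}, who use a
splitting due to Calder\'on~\cite{calderon}.

\section{Decomposition of the initial data}\label{secdata}

\begin{prop}\label{propdata}
There are vector fields~$a_n\in\cB$ with~$\dive_ha_n^h=0$ such that,
setting $H_n:=e^{t\Delta_h}a_n$, one has
\begin{gather}
\sup_z\|a_n[z]\|_{L^2(\R^2)}+\int_\R\|\partial_3H_n[z]\|_4\,dz\lesssim M\,,
\label{length}\\
\lim_{n\to\infty}\int_\R\|\partial_3H_n[z]\|_{8/3}^2\,dz=0\,,\label{slow}\\
\lim_{n\to\infty}\|e^{t\Delta}f_n-H_n\|_Y=0\,.\label{rest}
\end{gather}
\end{prop}

\begin{proof}
We drop the index~$n$, fix an integer~$N\geq1$ and
set~$c_{jk}:=2^{j+k}\|f_{jk}\|_{L^1}$, so that~$\sum c_{jk}\leq M$. The
Bernstein inequalities of Appendix~\ref{applp} are used freely. They give
in particular
$$
\|f_{jk}^*\|_{L^1(\R^2)}\lesssim2^{-k}c_{jk}\qquad\mbox{and}\qquad
d_{jk}:=2^{-k/2}\|f_{jk}^*\|_{L^4(\R^2)}\lesssim c_{jk}\,.
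$$

\noindent{\bf Step 1. The blocks~$j>k+N$.}
These are damped by the vertical viscosity:
$$
\|e^{t\Delta}f_{jk}\|_Y\lesssim\|e^{-ct4^j}\|_{L^4(\R^+)}\,2^{k/2}c_{jk}
\lesssim2^{-N/2}c_{jk}\,.
$$

\noindent{\bf Step 2. The blocks~$|j-k|\leq N$.}
For these indices
$$
d_{jk}^4\leq2^{-2k}\|f_{jk}^*\|_{L^1(\R^2)}\|f_{jk}\|_{L^\infty}^3
\lesssim c_{jk}\,\mu_N(f)^3\,.
$$
The weights~$\omega_k(t):=2^{k/2}e^{-ct4^k}$
satisfy~$\sum_k\omega_k(t)\lesssim t^{-1/4}$
and~$\int_0^\infty t^{-3/4}\omega_k\,dt\lesssim1$. With all sums taken
over~$|j-k|\leq N$, H\"older's inequality therefore yields
\begin{align*}
\Big\|\sum e^{t\Delta}f_{jk}\Big\|_Y^4
&\lesssim\int_0^\infty\Big(\sum\omega_kd_{jk}\Big)^4dt\\
&\lesssim N^3\int_0^\infty t^{-3/4}\sum\omega_kd_{jk}^4\,dt
\lesssim\big(N\mu_N(f)\big)^3M\,.
\end{align*}

\noindent{\bf Step 3. The blocks~$j<k-N$.}
We define
$$
a:=\sum_{j<k-N}\tilde f_{jk}\qquad\mbox{with}\qquad
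\tilde f_{jk}:=f_{jk}+\big(\nabla_h\Delta_h^{-1}\partial_3f^3_{jk}\,,0\big)\,.
$$
Then~$\dive_h\tilde f^h_{jk}=\dive f_{jk}=0$
and~$\|\tilde f_{jk}-f_{jk}\|_{L^1}\lesssim2^{j-k}\|f_{jk}\|_{L^1}$. In
particular $\|a^*\|_{L^2(\R^2)}\lesssim\|a\|_\cB\lesssim M$. Moreover
$$
\|\partial_3e^{t\Delta_h}\tilde f_{jk}\|_{L^s(\R_{x_3};L^r(Q))}
\lesssim2^{j(2-\frac1s)}2^{k(2-\frac4r)}\|f_{jk}\|_{L^1}
=2^{j(1-\frac1s)}2^{k(1-\frac4r)}c_{jk}\,.
$$
For~$(s,r)=(1,4)$ the right-hand side is~$c_{jk}$, which
proves~\eqref{length}. For~$(s,r)=(2,8/3)$ it is~$2^{(j-k)/2}c_{jk}$, so
the integral in~\eqref{slow} is~$\lesssim2^{-N}M^2$. Finally,
since $\|(e^{t\partial_3^2}-1)f_{jk}\|_{L^1}\lesssim t4^j\|f_{jk}\|_{L^1}$,
$$
\|e^{t\Delta}f_{jk}-e^{t\Delta_h}\tilde f_{jk}\|_Y
\lesssim\big\|(t4^j+2^{j-k})e^{-ct4^k}\big\|_{L^4(\R^+)}\,2^{k/2}c_{jk}
\lesssim2^{-N}c_{jk}\,.
$$

Adding up the three steps, we obtain
$$
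\|e^{t\Delta}f-e^{t\Delta_h}a\|_Y
\lesssim2^{-N/2}M+\big(N\mu_N(f)\big)^{3/4}M^{1/4}\,.
$$
By~\eqref{ao} we can let~$N=N_n$ tend to infinity so slowly
that~$N_n\mu_{N_n}(f_n)\to0$. This gives~\eqref{slow} and~\eqref{rest}.
\end{proof}

\section{Time evolution on each plane, construction of an approximate
solution}\label{secevol}

\subsection{A linear integral inequality}
The operator~$-e^{t\Delta}\PP\dive$ is the convolution with a
kernel~$K(t,\cdot)$ obeying Oseen's bound (see~\cite[Chapter~11]{lemarie})
$$
|K(t,x)|\lesssim(\sqrt t+|x|)^{-4}\,.
$$
Hence~$\|K(t)\|_{L^1(\R^3)}\lesssim t^{-1/2}$ and,
for~$\beta\in\{1,\frac32\}$,
\begin{equation}\label{oseen}
\int_\R|x_3|^{\beta-1}|K(t,x)|\,dx_3\lesssim(\sqrt t+|x_h|)^{\beta-4}\,.
\end{equation}
This leads to the parabolic Riesz potentials on~$Q$,
$$
I_\beta h(t,x_h):=\int_0^t\!\!\int_{\R^2}
\big(\sqrt{t-s}+|x_h-y_h|\big)^{\beta-4}h(s,y_h)\,dy_h\,ds\,.
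$$
The kernel of~$I_\beta$ lies in weak~$L^{4/(4-\beta)}(Q)$, so the weak
Young inequality (see~\cite[Section~4.3]{ll}) gives
\begin{equation}\label{hls}
\|I_\beta h\|_r\lesssim\|h\|_m\qquad\mbox{if}\quad
\frac1m=\frac1r+\frac\beta4\,,\quad1<m<r<\infty\,.
\end{equation}
Let~$X$ be any of the translation invariant spaces of functions of~$x_3$
met in this paper. By Minkowski's inequality and~\eqref{oseen} we have,
pointwise on~$Q$,
\begin{equation}\label{major}
|e^{t\Delta}f|_X\leq e^{t\Delta_h}|f|_X\qquad\mbox{and}\qquad
|B(f,g)|_X\lesssim I_1\big(|f\otimes g|_X\big)\,.
\end{equation}
The energy identity for the heat equation and Ladyzhenskaya's
inequality $\|b\|_{L^4}^2\lesssim\|b\|_{L^2}\|\nabla_hb\|_{L^2}$
on~$\R^2$ also give
\begin{equation}\label{heat}
\|e^{t\Delta_h}b\|_4\lesssim\|b\|_{L^2(\R^2)}\,.
\end{equation}
The next statement plays the role of Gronwall's lemma. Note that~$h$ is
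not assumed to belong to~$L^r$.

\begin{lem}\label{gronwall}
Let~$0<T\leq\infty$ and~$4/3<r<\infty$. Let~$g,h\in L^4(Q_T)$
and~$h_0\in L^r(Q_T)$ be nonnegative, with~$\|g\|_{L^4(Q_T)}\leq\Gamma$
and
$$
h\leq h_0+I_1(gh)\quad\mbox{on }Q_T\,.
$$
Then~$\|h\|_{L^r(Q_T)}\leq C(r,\Gamma)\|h_0\|_{L^r(Q_T)}$.
\end{lem}

\begin{proof}
By~\eqref{hls} and H\"older's inequality,
$\|I_1(\varphi\psi)\|_r\leq C_r\|\varphi\|_4\|\psi\|_r$.
Suppose first that~$h\in L^r(Q_T)$. Choose~$0=t_0<\dots<t_J=T$,
with~$J\leq1+(2C_r\Gamma)^4$, such that the~$L^4$ norm of~$g$ on
each~$(t_{i-1},t_i)\times\R^2$ is at most~$1/(2C_r)$. As~$I_1$ only
involves past times, the numbers~$y_i:=\|h\|_{L^r(Q_{t_i})}$ satisfy
$$
y_0=0\,,\qquad y_i\leq\|h_0\|_{L^r(Q_T)}+C_r\Gamma y_{i-1}+\tfrac12y_i\,,
$$
and the estimate follows by induction on~$i$.

In the general case, set~$L\varphi:=I_1(g\varphi)$. The partial sums
of~$\sum_{i\geq0}L^ih_0$ belong to~$L^r(Q_T)$ and satisfy the same
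inequality as~$h$. By the first case the sum of this series has norm at
most~$C(r,\Gamma)\|h_0\|_{L^r(Q_T)}$. The same fact, with~$(h,4)$ in place
of~$(h_0,r)$, shows that~$L^mh\to0$ almost everywhere. It remains to
let~$m\to\infty$ in~$h\leq\sum_{i<m}L^ih_0+L^mh$.
\end{proof}

\subsection{The family of two dimensional flows}
For three component fields which do not depend on~$x_3$, the system~(NS)
reads
\begin{equation}\label{ns2d}
\partial_tW+W^h\cdot\nabla_hW-\Delta_hW=-(\nabla_hP,0)\,,\qquad
\dive_hW^h=0\,,\qquad W_{|t=0}=b\,.
\end{equation}
This is the two dimensional Navier-Stokes system for~$W^h$, together with
a linear transport-diffusion equation for~$W^3$. We use the classical
theorem of Leray, Ladyzhenskaya, Lions and Prodi
(see~\cite[Chapter~III]{temam}; the same energy argument applies to~$W^3$).
If~$b\in L^2(\R^2)$ and~$\dive_hb^h=0$, then~\eqref{ns2d} has exactly one
weak solution with~$W\in L^\infty(\R^+;L^2)$ and~$\nabla_hW\in L^2(Q)$,
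and this solution satisfies the energy equality. We denote it
by~$W=\Phi(b)$. Ladyzhenskaya's inequality and Duhamel's formula give
\begin{equation}\label{mild2d}
\|W\|_4\lesssim\|b\|_{L^2(\R^2)}\qquad\mbox{and}\qquad
W=e^{t\Delta_h}b+B(W,W)\,,
\end{equation}
where in the last term~$W$ is regarded as a field on~$\R^3$ independent
of~$x_3$. We define~$V_n$ by
$$
V_n[z]:=\Phi(a_n[z])\,,\qquad z\in\R\,.
$$

\begin{prop}\label{propV}
The sequence~$(V_n)$ is bounded in~$Y$. Moreover there are functions~$D_n$
on~$Q$ such that
\begin{equation}\label{holder}
\big|V_n[z]-V_n[z']\big|\leq|z-z'|^{1/2}D_n\quad\mbox{for all }z,z'\,,
\qquad\mbox{and}\qquad\lim_{n\to\infty}\|D_n\|_{8/3}=0\,.
\end{equation}
\end{prop}

\begin{proof}
By~\eqref{length} and~\eqref{mild2d} we have~$\|V_n[z]\|_4\lesssim M$ for
all~$z$. For~$z'<z$, the function~$h:=|V_n[z]-V_n[z']|$ satisfies,
by~\eqref{mild2d} and~\eqref{major},
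$$
h\leq\big|H_n[z]-H_n[z']\big|+CI_1\Big(\big(|V_n[z]|+|V_n[z']|\big)h\Big)\,.
$$
Lemma~\ref{gronwall} provides a constant~$C_M$ such that,
for~$r\in\{4,8/3\}$,
$$
\big\|V_n[z]-V_n[z']\big\|_r\leq C_M\big\|H_n[z]-H_n[z']\big\|_r
\leq C_M\int_{z'}^z\|\partial_3H_n[\zeta]\|_r\,d\zeta\,.
$$
Thus~$z\mapsto V_n[z]-V_n[0]$ is locally absolutely continuous with values
in the reflexive space~$L^r(Q)$. It is therefore the integral of its
derivative, and
$$
\|\partial_3V_n[z]\|_r\leq C_M\|\partial_3H_n[z]\|_r
\quad\mbox{for almost every }z\,.
$$
Since~$V_n^*\leq|V_n[0]|+\int_\R|\partial_3V_n[z]|\,dz$, the case~$r=4$
and~\eqref{length} bound~$V_n$ in~$Y$. Next
let~$D_n:=|\partial_3V_n|_{L^2}$. The first part of~\eqref{holder} is the
Cauchy-Schwarz inequality. As~$8/3\geq2$, Minkowski's inequality
gives~$\|D_n\|_{8/3}^2\leq\int_\R\|\partial_3V_n[z]\|_{8/3}^2\,dz$, which
tends to zero by~\eqref{slow}.
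\end{proof}

\section{Global regularity for the superposition}\label{secglobal}

\subsection{Main steps of the proof of Theorem~\ref{main}}
We begin with a perturbation statement in~$Y$.

\begin{lem}\label{lemstab}
For each~$\Gamma\geq0$ there is~$\eta>0$ with the following property.
Let~$v$ solve~{\rm(NS)} with datum~$v_0$, and assume that~$v\in Y_T$ for
all~$T<T_*$. If~$\|U\|_Y\leq\Gamma$ and if
$$
E:=e^{t\Delta}v_0+B(U,U)-U\quad\mbox{satisfies}\quad\|E\|_Y<\eta\,,
$$
then~$\|v-U\|_{Y_{T_*}}\leq\|E\|_Y/\eta$.
\end{lem}

\begin{proof}
The difference~$w:=v-U$ equals~$E+B(v,w)+B(w,U)$, so by~\eqref{major}
$$
w^*\leq E^*+CI_1\big((w^*+2U^*)w^*\big)\,.
$$
As long as~$\|w\|_{Y_T}\leq1$, Lemma~\ref{gronwall}
gives~$\|w\|_{Y_T}\leq\|E\|_Y/\eta<1$, where~$1/\eta$ is the constant of
that lemma for~$r=4$ and the bound~$C(1+2\Gamma)$. We conclude by the
continuity of~$T\mapsto\|w\|_{Y_T}$.
\end{proof}

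We shall apply this with
$$
U_n:=u+V_n\qquad\mbox{and}\qquad
E_n:=e^{t\Delta}u_{0,n}+B(U_n,U_n)-U_n\,.
$$
The two facts required are proved in the next two paragraphs.

\begin{lem}\label{lemdrift}
The solution~$u$ belongs to~$Y$. Hence, by Proposition~{\rm\ref{propV}},
$(U_n)$ is bounded in~$Y$.
\end{lem}

\begin{lem}\label{lemforce}
The sequence~$(E_n)$ tends to zero in~$Y$.
\end{lem}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
Let~$u_n\in\cS_{1,1}(T_n)$ be the unique maximal solution with
datum~$u_{0,n}$, given by Theorem~\ref{cauchy} in
Appendix~\ref{appcauchy}. The three lemmas above show
that $\|u_n-U_n\|_{Y_{T_n}}\to0$. In particular~$u_n\in Y_{T_n}$ for
large~$n$, and then~$T_n=\infty$ by the last assertion of
Theorem~\ref{cauchy}.
\end{proof}

\subsection{Study of the drift term}

\begin{proof}[Proof of Lemma~{\rm\ref{lemdrift}}]
By Theorem~\ref{cauchy},~$u\in Y_T$ for all finite~$T$. It is enough to
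find a time~$\tau$ at which~$\|u(\tau)^*\|_{L^2(\R^2)}$ is as small as we
please. Indeed~$\|e^{t\Delta}u(\tau)\|_Y$ is then small by~\eqref{major}
and~\eqref{heat}, and Lemma~\ref{lemstab} with~$U=0$
gives~$u(\tau+\cdot)\in Y$.

Given a small~$\varepsilon>0$, write~$u_0=v_0+w_0$,
where~$v_0\in L^2(\R^3)$ is a finite sum of blocks of~$u_0$
and~$\|w_0\|_\cB\leq\varepsilon$. By Theorem~\ref{cauchy}
and~\eqref{embed},~$w_0$ generates a global solution~$w$ with
$$
\sup_t\|w(t)^*\|_{L^2(\R^2)}+\|w\|_{L^2(\R^+;L^\infty(\R^3))}
\lesssim\varepsilon\,.
$$
The field~$v:=u-w$ solves~$v=e^{t\Delta}v_0+B(u,v)+B(v,w)$. To see that it
has finite energy, we use~\eqref{major} with the
norm~$|\phi|_X:=\sup_z\|\phi\|_{L^2(z,z+R)}$ and get
$$
|v|_X\leq e^{t\Delta_h}|v_0|_{L^2}+CI_1\big((u^*+w^*)|v|_X\big)\,.
$$
For finite~$T$ we have~$|v|_X\leq\sqrt R\,v^*\in L^4(Q_T)$, so
Lemma~\ref{gronwall} and~\eqref{heat} bound~$|v|_X$ in~$L^4(Q_T)$
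independently of~$R$. Letting~$R\to\infty$ we
find~$|v|_{L^2}\in L^4(Q_T)$. Therefore~$u\otimes v$ and~$v\otimes w$
belong to~$L^2((0,T)\times\R^3)$, and the energy equality for the Stokes
system applies to~$v$. The term~$u\cdot\nabla v$ does not contribute,
because~$u(t)$ is bounded and divergence free for almost every~$t$. Thus
$$
\frac d{dt}\|v\|_{L^2}^2+\|\nabla v\|_{L^2}^2
\leq\|w\|_{L^\infty}^2\|v\|_{L^2}^2\,.
$$
By Gronwall's lemma,~$v\in L^\infty(\R^+;L^2)$
and~$\nabla v\in L^2(\R^+;L^2)$. So at some time~$\tau$
$$
\|v(\tau)^*\|_{L^2(\R^2)}^2
\leq2\|v(\tau)\|_{L^2}\|\partial_3v(\tau)\|_{L^2}\leq\varepsilon^2\,,
$$
and~$\|u(\tau)^*\|_{L^2(\R^2)}\lesssim\varepsilon$ as desired.
\end{proof}

\subsection{Study of the forcing term}

\begin{proof}[Proof of Lemma~{\rm\ref{lemforce}}]
Since~$u$ solves~(NS), we have
$$
E_n=(e^{t\Delta}f_n-H_n)+F_n+B(u,V_n)+B(V_n,u)\quad\mbox{with}\quad
F_n:=H_n+B(V_n,V_n)-V_n\,.
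$$
The first term tends to zero in~$Y$ by~\eqref{rest}.

\medskip\noindent
$\bullet$ {\it The term~$F_n$.}
Let~$G_n:=V_n\otimes V_n$. Writing~\eqref{mild2d} on the plane of
height~$x_3$, we find
$$
F_n(t,x)=\int_0^t\!\!\int_{\R^3}K(t-s,y)
\big(G_n(s,x_h-y_h,x_3-y_3)-G_n(s,x_h-y_h,x_3)\big)\,dy\,ds\,.
$$
By~\eqref{holder} the difference under the integral is at
most~$2|y_3|^{1/2}(V_n^*D_n)(s,x_h-y_h)$.
Hence~$F_n^*\lesssim I_{3/2}(V_n^*D_n)$ by~\eqref{oseen},
and~\eqref{hls} gives
$$
\|F_n\|_Y\lesssim\|V_n^*D_n\|_{8/5}\leq\|V_n\|_Y\|D_n\|_{8/3}
\longrightarrow0\,.
$$

\medskip\noindent
$\bullet$ {\it The flow on the plane~$\{x_3=0\}$.}
We claim that~$V_n[0]\to0$ in~$L^2_{loc}(Q)$. This is the only place where
the weak convergence of the data is used. The sequence~$(f_n)$ is bounded
in~$L^2_hL^\infty$ and tends to zero in the sense of distributions.
So~$e^{t\Delta}f_n$ tends to zero in~$\mathcal D'(Q\times\R)$, and so
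does~$H_n$ by~\eqref{rest}. On the other hand~$H_n-H_n[0]\to0$
in~$L^{8/3}_{loc}$ by~\eqref{slow}. It follows
that~$H_n[0]=e^{t\Delta_h}(a_n[0])$ tends to zero in~$\mathcal D'(Q)$,
which forces the bounded sequence~$(a_n[0])$ to tend weakly to zero
in~$L^2(\R^2)$.

Now~$V_n[0]$ is bounded in the energy space, and~$\partial_tV_n[0]$ is
bounded in~$L^2(\R^+;H^{-1})$ by~\eqref{ns2d}. By the Aubin-Lions lemma
the sequence is relatively compact
in $L^2_{loc}([0,\infty)\times\R^2)$. Each limit point is a weak solution
of~\eqref{ns2d} in the energy space with~$b=0$, so it vanishes by
uniqueness. This proves the claim.

\medskip\noindent
$\bullet$ {\it The interaction terms.}
By~\eqref{major} and~\eqref{hls},
$$
\|B(u,V_n)\|_Y+\|B(V_n,u)\|_Y\lesssim\|(u\otimes V_n)^*\|_2\,.
$$
By Lemma~\ref{lemdrift},~$u$ belongs to~$L^4(Q;C_0(\R))$. It can therefore
be approximated in~$Y$ by a continuous field~$\tilde u$ supported
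in~$\Omega\times[-R,R]$, with~$\Omega$ compact in~$Q$.
Using~\eqref{holder} once more,
$$
\|(u\otimes V_n)^*\|_2\leq\|u-\tilde u\|_Y\|V_n\|_Y
+\|\tilde u\|_{L^\infty}\big\|\,|V_n[0]|+R^{1/2}D_n\big\|_{L^2(\Omega)}\,.
$$
The first term is arbitrarily small, uniformly in~$n$, and the second
tends to zero once~$\tilde u$ is fixed.
\end{proof}

\appendix

\section{The Navier-Stokes equations in~$\cB^1_1$}\label{appcauchy}

The existence part of the following theorem is a standard fixed point
argument, also found in~\cite{bg}. We include it so as to rely on no
result of that paper. The space~$A$ and the product laws are those of
Appendix~\ref{applp}.

\begin{thm}\label{cauchy}
Each divergence free~$u_0\in\cB$ generates a unique maximal
solution $u\in\cS_{1,1}(T_*)$ of~{\rm(NS)}, and~$u\in Y_T$ for
all~$T<T_*$. If~$\|u_0\|_\cB$ is small enough, then~$T_*=\infty$ and
$$
\|u\|_{L^\infty(\R^+;\cB)}+\|\nabla u\|_{L^2(\R^+;\cB)}\lesssim\|u_0\|_\cB\,.
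$$
For data of any size, if~$u\in Y_{T_*}$ then~$T_*=\infty$.
\end{thm}

\begin{proof}
{\bf Step 1. Existence and uniqueness.}
Interpolation in time on each block gives
$$
\|u\|_{L^\infty(0,T;\cB)}+\|\nabla u\|_{L^2(0,T;\cB)}\lesssim\|u\|_{\cS_T}\,.
$$
The decay of the heat flow on each block
gives~$\|e^{t\Delta}u_0\|_{\cS_\infty}\lesssim\|u_0\|_\cB$. Together
with~\eqref{prod3} it also gives, for divergence free~$u$,
$$
\|B(u,v)\|_{\cS_T}\lesssim\|u\cdot\nabla v\|_{L^1(0,T;\cB)}
\lesssim\|\nabla u\|_{L^2(0,T;\cB)}\|\nabla v\|_{L^2(0,T;\cB)}\,.
$$
Suppose that~$\|\nabla e^{t\Delta}u_0\|_{L^2(0,T;\cB)}$ is below a small
absolute constant. Then the Picard iterates converge for the
norm~$\|\nabla\cdot\|_{L^2(0,T;\cB)}$, hence in~$\cS_T$, to a solution
with~$\|u\|_{\cS_T}\lesssim\|u_0\|_\cB$. This condition holds
with~$T=\infty$ for small data. It holds with some~$T>0$ uniformly on a
neighbourhood of any given datum.

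By~\eqref{embed}, if~$\|u\|_{\cS_T}$ is finite then~$h:=|u|_A$ belongs to
$$
L^\infty(0,T;L^2(\R^2))\cap L^2(0,T;L^\infty(\R^2))\subset L^4(Q_T)\,.
$$
As~$u^*\lesssim h$, we get~$u\in Y_T$. Two solutions~$u$ and~$v$ with the
same datum satisfy $(u-v)^*\leq CI_1((u^*+v^*)(u-v)^*)$, so they coincide
by Lemma~\ref{gronwall}.

\medskip\noindent{\bf Step 2. Continuation.}
Assume that~$T_*<\infty$ and~$u\in Y_{T_*}$. Moving the origin of time, we
may suppose that~$\nabla u_0\in\cB$.
Then~$|u_0|_A\in L^2\cap L^\infty(\R^2)$ by~\eqref{embed},
and~$h_0:=e^{t\Delta_h}|u_0|_A$ belongs
to~$L^{10}\cap L^\infty(Q_{T_*})$. By~\eqref{major} and~\eqref{prod1},
\begin{equation}\label{eqh}
h\leq h_0+CI_1(u^*h)\,.
\end{equation}
Lemma~\ref{gronwall}, applied on~$Q_T$ with~$T\to T_*$,
gives~$h\in L^{10}(Q_{T_*})$. So~$u^*h\lesssim h^2$ lies
in~$L^5(Q_{T_*})$. The kernel of~$I_1$ lies in~$L^{5/4}(Q_{T_*})$,
hence~\eqref{eqh} shows that~$h$ is bounded on~$Q_{T_*}$.

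By~\eqref{prod2} there is therefore a constant~$C_1$ such that,
for~$t<T_*$,
$$
\|(u\otimes u)(t)\|_\cB\leq C_1\|u(t)\|_\cB\quad\mbox{and}\quad
\|u(t)\|_\cB\leq\|u_0\|_\cB+C_1\int_0^t\frac{\|u(s)\|_\cB}{\sqrt{t-s}}\,ds\,.
$$
Multiplying the second inequality by~$e^{-\lambda t}$ with~$\lambda$
large, we see that~$u$, and then~$u\otimes u$, is bounded in~$\cB$
on~$[0,T_*)$. Since~$K\in L^1((0,T_*)\times\R^3)$, the
convolution~$B(u,u)$ is continuous on~$[0,T_*]$ with values in~$\cB$.
Thus~$u(t)$ has a limit in~$\cB$ as~$t\to T_*$. Step~1, applied from a
time close to~$T_*$, extends~$u$ beyond~$T_*$. This contradicts
maximality.
\end{proof}

\section{Anisotropic Littlewood-Paley estimates}\label{applp}

Let~$\chi$ be a smooth function equal to~$1$ on~$[0,1]$ and to~$0$
on~$[2,\infty)$. We set
$$
S_k^h:=\chi(2^{-k}|D_h|)\,,\quad\Delta_k^h:=S^h_{k+1}-S_k^h\,,\quad
S_j^v:=\chi(2^{-j}|D_3|)\,,\quad\Delta_j^v:=S^v_{j+1}-S_j^v\,.
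$$
By Bernstein's inequalities we mean the following classical rules
(see~\cite[Section~2.1]{bcd}). They hold up to constants for functions
with spectrum in~$\{|\xi_h|\sim2^k,\ |\xi_3|\sim2^j\}$, and the horizontal
rules only require the horizontal localization.
\begin{itemize}
\item The operators~$\nabla_h$ and~$\partial_3$ multiply norms by~$2^k$
and~$2^j$. The operators~$\nabla_h\Delta_h^{-1}$ and~$\PP$ have norms at
most~$2^{-k}$ and~$1$.
\item The operators~$e^{t\Delta_h}$ and~$e^{t\Delta}$ have norms at
most~$e^{-ct4^k}$ and~$e^{-ct(4^j+4^k)}$, for some~$c>0$.
\item Raising the horizontal Lebesgue exponent from~$r_1$ to~$r_2$ costs a
factor~$2^{2k(1/r_1-1/r_2)}$. For the vertical exponent the factor
is~$2^{j(1/r_1-1/r_2)}$.
\end{itemize}
All of them come from Young's convolution inequality, so they apply to
mixed norms and to Banach space valued functions. For~$\PP$, note that the
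spectrum lies in an annulus~$|\xi|\sim2^{\max(j,k)}$.

Let~$A=\dot B^1_{1,1}(\R)$ be the space of those~$\phi\in C_0(\R)$ for
which~$|\phi|_A:=\sum_j2^j\|\Delta_j^v\phi\|_{L^1(\R)}$ is finite.
Then~$|\phi|_{L^\infty}\lesssim|\phi|_A$, and by Fubini's
theorem~$\|f\|_\cB=\sum_k2^k\|\Delta_k^hf\|_{L^1_hA}$. The rules above
give, for~$f\in\cB$,
\begin{equation}\label{embed}
\begin{gathered}
\|f\|_{L^2_hA}+\sup_k2^{-k}\|S_k^hf\|_{L^\infty_hA}\lesssim\|f\|_\cB\,,\\
\|f\|_{L^\infty_hA}\lesssim\sum_k4^k\|\Delta_k^hf\|_{L^1_hA}
\lesssim\|\nabla_hf\|_\cB\,.
\end{gathered}
\end{equation}

\begin{lem}
For~$\phi,\psi\in A$ and~$f,g\in\cB$ one has
\begin{align}
|\phi\psi|_A&\lesssim|\phi|_A|\psi|_{L^\infty}+|\phi|_{L^\infty}|\psi|_A\,,
\label{prod1}\\
\|fg\|_\cB&\lesssim\|f\|_\cB\|g\|_{L^\infty_hA}+\|f\|_{L^\infty_hA}\|g\|_\cB\,,
\label{prod2}\\
\|fg\|_\cB&\lesssim\|\nabla_hf\|_\cB\|g\|_\cB\,.\label{prod3}
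\end{align}
\end{lem}

\begin{proof}
We use Bony's decomposition in its telescopic form
$$
\phi\psi=\sum_j\big(\Delta_j^v\phi\,S_{j+1}^v\psi
+S_j^v\phi\,\Delta_j^v\psi\big)\,.
$$
The term of index~$j$ has its spectrum in~$\{|\xi_3|\leq2^{j+3}\}$, so its
norm in~$A$ is at most~$C2^j$ times its norm in~$L^1$. This
proves~\eqref{prod1}, and shows that~$A$ is an algebra. The same argument
in the horizontal variable, for functions with values in~$A$, gives
$$
\|fg\|_\cB\lesssim\sum_k2^k\Big(\|\Delta_k^hf\|_{L^1_hA}
\|S_{k+1}^hg\|_{L^\infty_hA}
+\|S_k^hf\|_{L^\infty_hA}\|\Delta_k^hg\|_{L^1_hA}\Big)\,.
$$
The operators~$S_k^h$ are uniformly bounded on~$L^\infty_hA$,
whence~\eqref{prod2}. Using~\eqref{embed} as well, we
obtain~\eqref{prod3}.
\end{proof}

\end{document}
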